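\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{ass}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\renewcommand{\d}{\,\mathrm{d}}

\title{A Short Proof of Uniqueness and Stability\\ for a Space-Variable Order in Subdiffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hong, Jin and Kian showed that, in variable-order subdiffusion, the flux at one boundary point determines the values of a piecewise constant order in an unknown medium, and the order itself in a known medium under a monotonicity or nesting condition. We give a short, self-contained proof. One energy inequality yields both the time analyticity of the solution and its low-frequency behavior. All the uniqueness statements then follow from a single fact: the flux determines the distribution of the order with respect to a weight of one sign. As a by-product, the essential range of a measurable order is determined in an unknown medium. The accompanying stability results follow by one differentiation.
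\end{abstract}

\section{Introduction}
Let $\Om$ be a bounded connected open subset of $\mathbb R^d$, $d\in\{2,3\}$, of class $C^{1,1}$, and write $Lv=-\nabla\cdot(\sigma\nabla v)+qv$. Given an order $\alpha:\Om\to(0,1)$ and a Dirichlet input $g$, we study the problem
\begin{equation}\label{eq:ibvp}
\left\{\begin{aligned}
\rho\,\p_t^{\alpha(x)}U+LU&=0 &&\text{in }(0,\infty)\times\Om,\\
U&=g &&\text{on }(0,\infty)\times\p\Om,\\
U(0,\cdot)&=0 &&\text{in }\Om,
\end{aligned}\right.
\end{equation}
with the Caputo derivative
\[
\p_t^{\alpha(x)}U(t,x)=\int_0^t\frac{(t-s)^{-\alpha(x)}}{\Gamma(1-\alpha(x))}\,\p_sU(s,x)\d s .
\]
Such equations model diffusion in a medium whose trapping properties change from place to place. The inverse problem asks what the flux $\sigma(x_0)\p_\nu U(t,x_0)$ at one point $x_0\in\p\Om$ reveals about $\alpha$.

Hong, Jin and Kian \cite[Theorem 2.1]{HJK} proved that this flux determines the range of a piecewise constant order even if $\rho,\sigma,q$ and $g$ are unknown. If these are known, the flux distinguishes any two such orders that are comparable or have nested level sets. They also obtained uniqueness and stability results for measurable orders \cite[Theorems 2.2--2.4]{HJK}. The purpose of this work is to prove these results more simply.

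The argument runs as follows. For small $p>0$, the Laplace transform of the flux is
\[
p^{-M-1}\Big(c+\int_\Om p^{\alpha(x)}w(x)\d x+\text{higher order terms}\Big),
\]
where $M$ is the degree of $g$ in $t$, and the weight $w$ has one strict sign and does not depend on $\alpha$. From this expression one reads off the image of the measure $w\d x$ under $\alpha$. The support of this image measure is the essential range of $\alpha$. Its first moment separates comparable orders, and its atoms separate nested level sets.

We briefly recall the earlier work. The theory of \eqref{eq:ibvp} goes back to Kian, Soccorsi and Yamamoto \cite{KSY}, who recovered $\alpha$ from infinitely many boundary inputs. A single input is used in \cite{IK}, with the enclosure method, and in \cite{HJK1}, in dimension one. For orders independent of $x$, identification in an unknown medium from one boundary point is due to Jin and Kian; see \cite{JK1} for multiple orders and \cite{JK2} for the bounds of a distributed order. More recently, monotonicity was removed in \cite{HJK2} for spherical and polygonal inclusions, with data on the whole boundary, and an inverse potential problem was studied in \cite{LSZ}. Like \cite{HJK}, these two papers rely on the resolvent estimate of \cite[Proposition 2.1]{KSY}. We know of no earlier proof of the results considered here other than that in \cite{HJK}.

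Section \ref{sec:main} contains the statements and a comparison with that proof. Section \ref{sec:direct} treats the direct problem, Section \ref{sec:inverse} the inverse problem, and Section \ref{sec:concl} has some closing remarks. We write $\nu$ for the outer unit normal and $|E|$ for Lebesgue measure. Function spaces are over $\Om$ unless indicated otherwise, and the data are real valued. Theorem numbers in \cite{HJK} refer to the arXiv version.

\section{Main results and discussions}\label{sec:main}
We work under the hypotheses of \cite{HJK}.

\begin{ass}\label{ass:coef}
The coefficients satisfy $\rho,q\in L^\infty$, $\sigma\in C^1(\overline\Om)$, $\operatorname{ess\,inf}\rho>0$, $\min\sigma>0$ and $q\ge0$.
\end{ass}

\begin{ass}\label{ass:alpha}
The order is measurable, and its essential infimum $\underline\alpha$ and essential supremum $\overline\alpha$ satisfy $0<\underline\alpha\le\overline\alpha<\beta:=\min\{1,2\underline\alpha\}$.
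\end{ass}

\begin{ass}\label{ass:g}
For some $M\ge3$ and $r\in(d,6]$, we have $g(t,x)=\sum_{k=3}^Mt^k\varphi_k(x)$, with $\varphi_k\in W^{2-1/r,r}(\p\Om)$ and $\varphi_M\not\equiv0$.
\end{ass}

As in \cite{HJK}, solutions are taken in $C([0,\infty);W^{2,r})\cap C^1([0,\infty);L^2)$. Theorem \ref{thm:direct} shows that there is exactly one. Since $W^{2,r}\hookrightarrow C^1(\overline\Om)$, its flux is defined at every boundary point.

\subsection{Uniqueness}
The essential range of $\alpha$ is the compact set
\[
\cR(\alpha)=\big\{a\in\mathbb R:\ |\{x\in\Om:|\alpha(x)-a|<\varepsilon\}|>0\ \text{ for all }\varepsilon>0\big\}.
\]
Its least element is $\underline\alpha$. We call $\alpha$ piecewise constant if $\alpha=\sum_{j=0}^n\alpha_j\mathbf 1_{\Om_j}$, where $\alpha_0<\dots<\alpha_n$ and the $\Om_j$ partition $\Om$ into measurable sets of positive measure. In that case $\cR(\alpha)=\{\alpha_0,\dots,\alpha_n\}$ is the ordinary range.

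\begin{theorem}\label{thm:unique}
For $i=1,2$, let $(\rho^i,\sigma^i,q^i,\alpha^i,g^i)$ satisfy Assumptions \ref{ass:coef}--\ref{ass:g}, let the leading coefficient $\varphi^i_{M^i}$ of $g^i$ not change sign, and let $U^i$ be the corresponding solution of \eqref{eq:ibvp}. Let $x_0\in\p\Om$, and suppose that
\begin{equation}\label{eq:data}
\sigma^1(x_0)\p_\nu U^1(t,x_0)=\sigma^2(x_0)\p_\nu U^2(t,x_0)
\end{equation}
for all $t$ in a subset of $(0,\infty)$ with a positive accumulation point.
\begin{itemize}
\item[\rm(a)] Then $\cR(\alpha^1)=\cR(\alpha^2)$. In particular $\underline{\alpha^1}=\underline{\alpha^2}$, and if both orders are piecewise constant, they have the same range.
\item[\rm(b)] Suppose also that $(\rho^1,\sigma^1,q^1,g^1)=(\rho^2,\sigma^2,q^2,g^2)$. Then $\alpha^1=\alpha^2$ a.e.\ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\alpha^1\ge\alpha^2$ a.e.;
\item[\rm(ii)] both orders are piecewise constant, and for each $j\le\min\{n^1,n^2\}$ one of the sets $\Om_j^1$, $\Om_j^2$ contains the other.
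\end{itemize}
\end{itemize}
\end{theorem}

This contains Theorems 2.1 and 2.2 of \cite{HJK}. Part (a) is stronger when the orders are not piecewise constant, since only $\underline{\alpha^1}=\underline{\alpha^2}$ is obtained there.

\subsection{Stability}
Here $\rho,\sigma,q$ and $g$ are fixed. For two orders $\alpha^1,\alpha^2$ with solutions $U^1,U^2$, set
\[
D[\alpha^1,\alpha^2](x)=\int_0^\infty\big(\p_\nu U^1(t,x)-\p_\nu U^2(t,x)\big)\,te^{-t}\d t,\qquad x\in\p\Om .
\]
A hat denotes the Laplace transform in time, so that $\widehat g(1)=\sum_{k=3}^Mk!\,\varphi_k$.

\begin{theorem}\label{thm:stable}
Let Assumptions \ref{ass:coef} and \ref{ass:g} hold, and let all orders below satisfy Assumption \ref{ass:alpha}. Suppose that $\widehat g(1)\not\equiv0$ does not change sign.
\begin{itemize}
\item[\rm(a)] Let $x_0\in\p\Om$. If $\alpha^{2,\ell}\ge\alpha^1$ a.e.\ for all $\ell\in\mathbb N$ and $D[\alpha^1,\alpha^{2,\ell}](x_0)\to0$, then $\alpha^{2,\ell}\to\alpha^1$ in $L^r$.
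\item[\rm(b)] If $\min_{\p\Om}|\widehat g(1)|>0$, there is $C=C(\Om,\rho,\sigma,q,g)$ such that, whenever $\alpha^1\ge\alpha^2$ a.e.,
\[
\|\alpha^1-\alpha^2\|_{L^1}\le C\,\|D[\alpha^1,\alpha^2]\|_{L^1(\p\Om)} .
\]
\end{itemize}
\end{theorem}

Part (a) implies \cite[Theorem 2.3]{HJK} and drops its hypothesis that $(\alpha^{2,\ell})$ converges. Part (b) is \cite[Theorem 2.4]{HJK}, with the sign condition used in its proof made explicit. In (b) that condition is automatic if $\p\Om$ is connected, and it cannot be omitted otherwise (Remark \ref{rem:sign}).

\subsection{Comparison with the earlier proof}
From \cite{HJK} we keep the $W^{2,r}$ setting, analytic continuation in time, the use of Hopf's lemma, and the choice of the frequencies $p\to0$ and $p=1$. We use no result of that paper or of \cite{KSY}. There are three simplifications.

First, the proof in \cite{HJK} needs two analyses of the resolvent. For complex $p$, it starts from \cite[Proposition 2.1]{KSY}, which is proved by different operator factorizations inside and outside an angle depending on $|p|$, and carries that bound from $L^2$ through $H^2$ and $L^r$ to $W^{2,r}$. The bound blows up at $p=0$. Small real $p$ is then treated by a Neumann series and a recursive family of boundary value problems. Lemma \ref{lem:energy} replaces both analyses. It is the energy estimate of \cite[Lemma 3.1]{HJK}, extended from $p\ge0$ to a sector by rotating the form, a standard device for sectorial forms. The point is that one rotation works for all values of $\alpha(x)$ at once.

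Second, in \cite{HJK} the degree $M$, the range of a piecewise constant order, its level sets, the infimum of a measurable order and the monotone measurable case have separate arguments. Here they all come from one equality of measures.

Third, the resolvent is holomorphic, so at $p=1$ we differentiate the equation. No second Neumann series or Taylor remainder estimates are needed.

\section{Preliminaries on the direct problem}\label{sec:direct}
Assumptions \ref{ass:coef}--\ref{ass:g} are in force. Let $X=W^{2,r}\cap H_0^1$, and let $\cN v=\sigma(x_0)\p_\nu v(x_0)$, a bounded functional on $W^{2,r}$. We use two textbook facts. They apply to $L+\rho$ as well as to $L$.
\begin{itemize}
\item[(E1)] The map $v\mapsto(Lv,v|_{\p\Om})$ is an isomorphism of $W^{2,r}$ onto $L^r\times W^{2-1/r,r}(\p\Om)$. This is \cite[Theorem 9.15]{GT} with the trace theorem.
\item[(E2)] If $v\in W^{2,r}$, $v\not\equiv0$, $Lv\ge0$ a.e.\ and $v|_{\p\Om}\ge0$, then $v>0$ in $\Om$, and $\p_\nu v<0$ at each boundary zero of $v$. These are the maximum principles and Hopf's lemma \cite[Theorems 9.1 and 9.6, Lemma 3.4]{GT}. (The barrier proof of Hopf's lemma applies in $W^{2,r}$, with Theorem 9.1 as the comparison principle.)
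\end{itemize}

\subsection{Well-posedness and analyticity}
Let $\Sigma=\{p\in\mathbb C\setminus\{0\}:|\arg p|<2\pi/3\}$. The map $p\mapsto p^\alpha=e^{\alpha\log p}$ is holomorphic from $\Sigma$ to $L^\infty$.

\begin{lemma}\label{lem:energy}
For $p\in\Sigma$, the operator $L+\rho p^\alpha:X\to L^r$ is invertible, and its inverse is holomorphic in $p$. With $C$ independent of $p\in\Sigma$,
\begin{equation}\label{eq:energy}
\|v\|_{L^r}\le C\|(L+\rho p^\alpha)v\|_{L^r},\qquad v\in X.
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta=\arg p$. The angles $\theta/2$ and $(\alpha-\frac12)\theta$ both lie in $(-\pi/3,\pi/3)$. Hence $\Re\,e^{-i\theta/2}\ge\frac12$ and $\Re(e^{-i\theta/2}p^\alpha)\ge0$. Integration by parts and the embedding $H_0^1\hookrightarrow L^r$ give
\[
\Re\Big(e^{-i\theta/2}\int_\Om\overline v\,(L+\rho p^\alpha)v\d x\Big)\ge\frac12\int_\Om\sigma|\nabla v|^2\d x\ge C^{-1}\|v\|_{L^r}^2 .
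\]
Since $r\ge2$, H\"older's inequality gives \eqref{eq:energy}. Thus $L+\rho p^\alpha$ is injective. It is a compact perturbation of the isomorphism $L:X\to L^r$, so it is invertible by the Fredholm alternative. Inversion preserves holomorphy.
\end{proof}

Let $\Phi_k\in W^{2,r}$ solve $L\Phi_k=0$ with $\Phi_k|_{\p\Om}=k!\,\varphi_k$. For $p\in\Sigma$, set
\[
h(p)=\sum_{k=3}^Mp^{-k-1}\Phi_k,\qquad u(p)=h(p)-(L+\rho p^\alpha)^{-1}\big(\rho p^\alpha h(p)\big).
\]
Then $u:\Sigma\to W^{2,r}$ is holomorphic, and $u(p)$ is the unique solution of
\begin{equation}\label{eq:elliptic}
(L+\rho p^\alpha)u(p)=0,\qquad u(p)|_{\p\Om}=\widehat g(p).
\end{equation}
In particular $u-h\in X$ and $L(u-h)=-\rho p^\alpha u$. By \eqref{eq:energy} and (E1), respectively,
\begin{equation}\label{eq:bounds}
\|u-h\|_{L^r}\le C\|p^\alpha h\|_{L^r},\qquad
\|u-h\|_{W^{2,r}}\le C\|p^\alpha u\|_{L^r},\qquad p\in\Sigma .
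\end{equation}
The solution of \eqref{eq:ibvp} is now given by the usual contour integral, as in \cite{KSY,HJK}.

\begin{theorem}\label{thm:direct}
Problem \eqref{eq:ibvp} has exactly one solution $U\in C([0,\infty);W^{2,r})\cap C^1([0,\infty);L^2)$. As a $W^{2,r}$-valued function, $U$ is analytic on $(0,\infty)$ and is $O(e^{\omega t})$ for every $\omega>0$. Moreover $\widehat U(p)=u(p)$ for all $p>0$.
\end{theorem}
\begin{proof}
For $|p|\ge1$ we have $|p^\alpha|\le|p|$ and $\|h\|_{W^{2,r}}\le C|p|^{-4}$. So \eqref{eq:bounds} gives first $\|u\|_{L^r}\le C|p|^{-3}$ and then $\|u\|_{W^{2,r}}\le C|p|^{-2}$. Fix $\omega>0$, orient the contour $\gamma=\omega+\p\Sigma\subset\Sigma$ upward, and put
\[
U(t)=\frac1{2\pi i}\int_\gamma e^{pt}u(p)\d p .
\]
For $p\in\gamma$ and $|\arg t|<\pi/6$ we have $|e^{pt}|\le e^{\omega|t|}$. Hence $U$ is holomorphic in this sector and belongs to $C([0,\infty);W^{2,r})\cap C^1([0,\infty);L^r)$, with $\|U(t)\|_{W^{2,r}}+\|U'(t)\|_{L^r}\le Ce^{\omega t}$. Closing the contour to the right gives $U(0)=0$ and, after Fubini's theorem,
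\[
\widehat U(\lambda)=\frac1{2\pi i}\int_\gamma\frac{u(p)}{\lambda-p}\d p=u(\lambda),\qquad\lambda>\omega .
\]
By the convolution rule, $\p_t^\alpha U$ has the transform $\lambda^\alpha u(\lambda)$. The Laplace transform is injective, so $U$ is independent of $\omega$ and, by \eqref{eq:elliptic}, solves \eqref{eq:ibvp}.

For uniqueness, recall that $2y\,\p_t^ay\ge\p_t^a(y^2)$ for $0<a<1$ and real absolutely continuous $y$ \cite[Lemma 1]{Al}. If $y(0)=0$, the right side has integral $\Gamma(1-a)^{-1}\int_0^T(T-t)^{-a}y^2\d t\ge0$ over $(0,T)$. Let $W$ be the difference of two solutions, and take $y=W(\cdot,x)$ and $a=\alpha(x)$. Testing the equation with $W$ then gives $\int_0^T\!\int_\Om\sigma|\nabla W|^2\d x\d t\le0$ for all $T$, so $W=0$.
\end{proof}

\subsection{The flux in the Laplace domain}
We use Hopf's lemma in the form of the positivity of the Poisson kernel at $x_0$.

\begin{lemma}\label{lem:kernel}
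There is $P\in L^{r/(r-1)}$, with $P>0$ a.e., such that $-\cN v=\int_\Om P\,Lv\d x$ for all $v\in X$.
\end{lemma}
\begin{proof}
By (E1), $f\mapsto-\cN L^{-1}f$ is a bounded real functional on $L^r$. Let $P$ represent it. By (E2), $\int_EP\d x=-\cN L^{-1}\mathbf 1_E>0$ whenever $|E|>0$. So $\{P\le0\}$ is a null set.
\end{proof}

\begin{theorem}\label{thm:flux}
Suppose that $\varphi_M$ does not change sign. There are $c\in\mathbb R$ and $w\in L^1$, both independent of $\alpha$, such that $w>0$ a.e.\ or $w<0$ a.e., and
\begin{equation}\label{eq:flux}
p^{M+1}\cN\widehat U(p)=c+\int_\Om p^{\alpha(x)}w(x)\d x+O(p^\beta),\qquad 0<p<1 .
\end{equation}
\end{theorem}
\begin{proof}
Lemma \ref{lem:kernel} with $v=u-h$ gives the identity
\[
\cN u(p)=\cN h(p)+\int_\Om P\rho\,p^\alpha u(p)\d x .
\]
For $0<p<1$ we have $p^\alpha\le p^{\underline\alpha}$, and $p^{M+1}h=\Phi_M+O(p)$ in $W^{2,r}$. By \eqref{eq:bounds}, $p^{M+1}u=\Phi_M+O(p^{\underline\alpha})$ in $L^r$. Substitution gives \eqref{eq:flux}, with $c=\cN\Phi_M$, $w=P\rho\,\Phi_M$ and an error $O(p+p^{2\underline\alpha})$. By (E2), $\Phi_M$ has one strict sign in $\Om$.
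\end{proof}

\section{Proof of main results}\label{sec:inverse}
The following lemma is classical. For a measure with finite support, which is all that piecewise constant orders require, it is immediate on looking at the lowest power. The general proof is Phragm\'en's \cite{Ph}; see also \cite[Section VI.5]{Yo}.

\begin{lemma}\label{lem:powers}
Let $\mu$ be a finite signed Borel measure on $\mathbb R$ with compact support, and let $b\in\mathbb R$. If $|\int p^a\d\mu(a)|\le Cp^b$ for $0<p<1$, then $\mu$ vanishes on $(-\infty,b)$.
\end{lemma}
\begin{proof}
Let $s<b$ with $\mu(\{s\})=0$. Expanding the exponential and using the hypothesis at $p^n$ gives
\[
\Big|\int\big(1-\exp(-p^{a-s})\big)\d\mu(a)\Big|
\le\sum_{n\ge1}\frac{p^{-ns}}{n!}\Big|\int p^{na}\d\mu(a)\Big|
\le C\big(\exp(p^{b-s})-1\big).
\]
As $p\to0$, the right side tends to $0$, and the left side tends to $|\mu((-\infty,s))|$ by dominated convergence. Thus $\mu((-\infty,s))=0$ for all but countably many $s<b$, which proves the lemma.
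\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
\begin{proof}
By analyticity, \eqref{eq:data} holds for all $t>0$. So the two fluxes have the same Laplace transform $F$. Take $c^i$ and $w^i$ from Theorem \ref{thm:flux}, put $m^i=M^i+1$ and $b^i=\beta^i-m^i$, and define measures on $\mathbb R$ by
\[
\mu^i(E)=c^i\,\mathbf 1_E(-m^i)+\int_{\{\alpha^i-m^i\in E\}}w^i\d x .
\]
Then \eqref{eq:flux} reads
\[
F(p)=\int p^a\d\mu^i(a)+O(p^{b^i}),\qquad 0<p<1,\quad i=1,2 .
\]
Since $w^i$ has one strict sign and $\cR(\alpha^i)\subset(0,\beta^i)\subset(0,1)$,
\begin{equation}\label{eq:support}
(\operatorname{supp}\mu^i)\setminus\mathbb Z=\cR(\alpha^i)-m^i,\qquad
\operatorname{supp}\mu^i\subset(-\infty,b^i).
\end{equation}

We claim that $m^1=m^2$ and $\mu^1=\mu^2$. The claim is symmetric, so let $b^1\le b^2$. By Lemma \ref{lem:powers}, $\mu^1=\mu^2$ on $(-\infty,b^1)$. This open half-line contains the least noninteger point of $\operatorname{supp}\mu^1$, which is therefore also the least noninteger point of $\operatorname{supp}\mu^2$. By \eqref{eq:support}, this says that $\underline{\alpha^1}-m^1=\underline{\alpha^2}-m^2$. Taking integer and fractional parts gives $m^1=m^2$ and $\underline{\alpha^1}=\underline{\alpha^2}$. Hence $b^1=b^2$, both measures are supported in $(-\infty,b^1)$, and the claim follows.

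\medskip\noindent{\bf Part (a).} This is now the first relation in \eqref{eq:support}.

\medskip\noindent{\bf Part (b).} Here $w^1=w^2=:w$. By the claim, $\alpha^1$ and $\alpha^2$ map $w\d x$ to the same measure on $(0,1)$. In case (i), equality of the first moments gives
\[
\int_\Om(\alpha^1-\alpha^2)\,w\d x=0 .
\]
Since $\alpha^1\ge\alpha^2$ and $w$ has one strict sign, $\alpha^1=\alpha^2$ a.e. In case (ii), part (a) gives $n^1=n^2$ and $\alpha_j^1=\alpha_j^2$ for all $j$. Equality of the masses at these points gives
\[
\int_{\Om_j^1}w\d x=\int_{\Om_j^2}w\d x .
\]
One of the two sets contains the other, so they differ by a null set. Again $\alpha^1=\alpha^2$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
The idea of linearizing at $p=1$ and applying Green's formula comes from \cite{HJK}; see also \cite{HJK2}.

\begin{proof}
Replacing $g$ by $-g$ if necessary, assume that $\widehat g(1)\ge0$. The function $v=u(1)$ solves $(L+\rho)v=0$ with boundary value $\widehat g(1)$. It does not depend on the order, and $v>0$ in $\Om$ by (E2). For two orders, let
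\[
z=-(u^1-u^2)'(1)=\int_0^\infty(U^1-U^2)\,te^{-t}\d t\in X ,
\]
so that $\p_\nu z=D[\alpha^1,\alpha^2]$. Differentiating \eqref{eq:elliptic} at $p=1$ for each order and subtracting gives
\begin{equation}\label{eq:z}
(L+\rho)z=\rho\,(\alpha^1-\alpha^2)\,v .
\end{equation}

\noindent{\bf Part (a).} Let $Q$ be the kernel of Lemma \ref{lem:kernel} for $L+\rho$. By \eqref{eq:z} and monotonicity,
\[
\int_\Om Q\rho v\,|\alpha^1-\alpha^{2,\ell}|\d x=\sigma(x_0)\,\big|D[\alpha^1,\alpha^{2,\ell}](x_0)\big|\to0 .
\]
The weight $Q\rho v$ is positive a.e.\ and independent of $\ell$. So every subsequence of $(\alpha^{2,\ell})$ has a further subsequence that tends to $\alpha^1$ a.e., and hence in $L^r$ by bounded convergence. This proves (a).

\medskip\noindent{\bf Part (b).} Multiplying \eqref{eq:z} by $v$ and applying Green's formula gives
\[
\int_\Om\rho v^2(\alpha^1-\alpha^2)\d x=-\int_{\p\Om}\sigma v\,D[\alpha^1,\alpha^2]\d S .
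\]
Now $v$ is continuous and positive on $\overline\Om$, so $\rho v^2$ has a positive lower bound. The estimate follows.
\end{proof}

\begin{remark}\label{rem:sign}
Part {\rm(b)} fails if $\widehat g(1)$ has opposite signs on two components of $\p\Om$. In that case $v\in C^1(\overline\Om)$ vanishes at some $y\in\Om$. Take $\alpha^2=\frac12$ and $\alpha^1=\frac12+\frac14\mathbf 1_{\{|x-y|<\varepsilon\}}$. Then $\|\alpha^1-\alpha^2\|_{L^1}$ is a positive multiple of $\varepsilon^d$ for small $\varepsilon$, while the right side $f$ of \eqref{eq:z} has $\|f\|_{L^1}=O(\varepsilon^{d+1})$. Solve \eqref{eq:z} for the positive and negative parts of $f$ separately. Then {\rm(E2)} and the divergence theorem give $\|\sigma\p_\nu z\|_{L^1(\p\Om)}\le\|f\|_{L^1}$, so no constant $C$ works as $\varepsilon\to0$.
\end{remark}

\section{Conclusion}\label{sec:concl}
The uniqueness theorems of \cite{HJK} follow from an energy inequality on a sector, the positivity of the Poisson kernel, and the identification of one measure. The same argument determines the essential range of a measurable order. The condition $\overline\alpha<2\underline\alpha$ entered only in the second relation of \eqref{eq:support}, so Theorems \ref{thm:stable} and \ref{thm:direct} hold whenever $0<\underline\alpha\le\overline\alpha<1$. We do not know whether it can be removed from Theorem \ref{thm:unique}(a).

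\end{document}
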